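\documentclass[11pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\secref}[1]{Section~\textup{\ref{#1}}}
\newcommand{\thmref}[1]{Theorem~\textup{\ref{#1}}}
\newcommand{\corref}[1]{Corollary~\textup{\ref{#1}}}
\newcommand{\lemref}[1]{Lemma~\textup{\ref{#1}}}
\newcommand{\propref}[1]{Proposition~\textup{\ref{#1}}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\re}{Re}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\what}{\widehat}
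\newcommand{\wt}{\widetilde}

\begin{document}

\title{Lifting properties for graphs of abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the fundamental group of a finite graph of finitely generated
abelian groups, with no restriction on ranks or indices. We show that
the lifting property for $C^*(G)$, the local lifting property for
$C^*(G)$ and the Haagerup property for $G$ are equivalent. They hold
exactly when the real duals of the vertex groups carry absolutely
continuous probability measures whose images on the edges almost agree.
Sufficiency comes from a combination theorem which is not restricted to
abelian groups. For necessity we pass to a rigid quotient of the system
of duals, and use finite skew-product graphs to show that it always
carries an obstruction to lifting. It follows that every CAT(0) group in
this class has the lifting property, and that neither lifting property
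is a quasi-isometry invariant.
\end{abstract}

\maketitle


\section{Introduction}
\label{intro-sec}

A unital $C^*$-algebra has the \emph{lifting property} (LP) if every
unital completely positive (ucp) map from it into a quotient $B/J$ of a
unital $C^*$-algebra has a ucp lift to $B$. It has Kirchberg's
\emph{local lifting property} (LLP) if such lifts exist on each
finite-dimensional operator system \cite{Kir}. A group $G$ is said to
have one of these properties when its full $C^*$-algebra $C^*(G)$ does.
Countable amenable groups have the LP, and free products preserve it, so
one is led to ask what happens for graphs of amenable groups. Both
outcomes already occur for graphs of abelian groups. Ioana, Spaas and
Wiersma proved that $\Z^2\rtimes\F_2$ fails the LLP when
$\F_2\subset SL_2(\Z)$ \cite{ISW}. Fournier-Facio and Willett have
recently proved that the LLP is preserved by extensions by amenable
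groups, and that many groups, among them the Baumslag--Solitar groups,
have the LP \cite{FW}.

Fournier-Facio and Willett also asked whether a group with the Haagerup
property can fail the LLP, and whether a group with the LLP can have
property~(T) relative to an infinite subgroup
\cite[Questions~1.8 and~1.9]{FW}. Ioana \cite{Ioa} and Roydor \cite{Roy}
have since answered the first question by showing that $\F_2\times\F_2$
fails the LLP. Here we decide both lifting properties for all finite
graphs of finitely generated abelian groups. To such a graph of groups we
attach a diagram $X$ of finite-dimensional real vector spaces, and we
prove for its fundamental group that
\begin{equation}\label{main-eq}
\text{LP}\iff\text{LLP}\iff\text{Haagerup property}\iff
X\text{ is flexible}
\end{equation}
(\thmref{main-thm}). Flexibility means that there are absolutely
continuous probability measures on the vertex spaces whose two images on
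each edge space are arbitrarily close in total variation. Thus in this
class both questions have a negative answer. We do not settle the second
question for general groups.

As far as we know, the last equivalence in \eqref{main-eq} is also new.
Cornulier and Valette characterized the Haagerup property when all vertex
and edge groups are isomorphic to a single $\Z^n$ \cite{CV}, and Carette,
Wise and Woodhouse established it for many graphs of groups with cyclic
edge groups \cite{CWW}. When edge groups of higher rank have infinite
index, the holonomy representation used in \cite{CV} is not available,
and the diagram $X$ takes its place.

\secref{absorb-sec} contains a combination theorem for general graphs of
groups (\thmref{comb-thm}). Its hypothesis is that there are almost
invariant vectors in representations which are regular on the edge
groups. Such a representation absorbs any discrepancy between the two
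ends of an edge, as in Fell's absorption principle, and this produces
explicit ucp lifts. In \secref{match-sec} we study diagrams of vector
spaces, and show that each is an extension of a \emph{rigid} diagram by a
flexible one (\propref{split-prop}).

We prove \eqref{main-eq} in \secref{main-sec}. To disprove the LLP we
follow the strategy of \cite{ISW}, tensoring a Stinespring dilation with
the conjugate of a projective representation. We then analyse spectral
measures, in the manner of Burger \cite{Bur} and of \cite{CV}. The
criterion of \cite{ISW} assumes an infinite subgroup with relative
property~(T) and a supply of suitable cocycles. We assume neither:
rigidity replaces the first, and it turns out to force the second. This
last point is a statement of linear algebra (\thmref{coker-thm}), which
we prove in \secref{coker-sec} using skew-product graphs of large girth.
Applications are given in \secref{ex-sec}.

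\subsection*{Conventions.}
Groups are discrete and countable, and $u_g$ is the canonical unitary in
a full group $C^*$-algebra. Throughout, $E=(E^0,E^1,r,s)$ is a finite
connected directed graph. A \emph{graph of groups} over $E$ consists of
groups $A_v$ for $v\in E^0$ and $A_f$ for $f\in E^1$, with injective
homomorphisms $r_f\colon A_f\to A_{r(f)}$ and
$s_f\colon A_f\to A_{s(f)}$. We refer to \cite{Ser} for the fundamental
group and its Bass--Serre tree. A group has the \emph{Haagerup property}
if the constant function $1$ is a pointwise limit of normalized positive
definite functions vanishing at infinity.

We use the following known results. Amenable groups have the LP
\cite{CE}. The LP, the LLP and the Haagerup property pass to subgroups
(for the first two, use the conditional expectation), and they are
preserved by free products (\cite{Boc97}, \cite{Pis} and \cite{CCJJV},
respectively). On a separable $C^*$-algebra, a point-norm limit of ucp
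maps with ucp lifts has a ucp lift \cite[Theorem~6]{Arv}.

For Borel probability measures we write
$d(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$. This distance does not increase on
passing to image measures, and
$d(\mu\times\mu',\nu\times\nu')\le d(\mu,\nu)+d(\mu',\nu')$.


\section{Graphs of groups and absorption}
\label{absorb-sec}

Fix a graph of groups over $E$, with fundamental group $G$. Let $P$ be
the free product of the groups $A_v$ and of infinite cyclic groups
$\langle t_f\rangle$, $f\in E^1$. Let $\Pi$ be the quotient of $P$ by the
relations
\begin{equation}\label{rel-eq}
t_f\,s_f(a)\,t_f^{-1}=r_f(a)\qquad\text{for }f\in E^1,\ a\in A_f.
\end{equation}
We write $q$ for the quotient map and for the induced map
$C^*(P)\to C^*(\Pi)$, and we put
$\Sigma=\bigcup_vA_v\cup\{t_f^{\pm1}\mid f\in E^1\}\subset P$.

Enlarge $E$ by a vertex $o$ and an edge from $o$ to each old vertex, all
carrying the trivial group. Using the new edges as a maximal tree, we see
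that the enlarged graph of groups has fundamental group $\Pi$. Using
instead a maximal tree of $E$ and one new edge gives
\begin{equation}\label{free-eq}
\Pi\cong G*\F_{|E^0|-1}.
\end{equation}
So $G$ has the LP, the LLP or the Haagerup property if and only if $\Pi$
does. We work with $\Pi$, and suppress $q$ on the generators.

\begin{lem}\label{absorb-lem}
Let $\pi$ be a unitary representation of $\Pi$ on $H$ such that each
$\pi\circ s_f$ is a multiple of the regular representation of $A_f$, and
let $\xi\in H$ be a unit vector. Then there is a ucp map
$\psi\colon C^*(\Pi)\to C^*(P)$ such that
\[
q(\psi(u_g))=\langle\pi(g)\xi,\xi\rangle\,u_g\qquad\text{for }g\in\Pi.
\]
If $g$ is a product of $L$ elements of $q(\Sigma)$, then $\psi(u_g)$ lies
in the closed span of those $u_w$ for which $q(w)=g$ and $w$ is a product
of at most $3L$ elements of $\Sigma$.
\end{lem}

\begin{proof}
By hypothesis there are mutually orthogonal projections $e_{f,a}$,
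$a\in A_f$, with sum $1$ and with
$\pi(s_f(b))e_{f,a}=e_{f,ba}\pi(s_f(b))$. Define unitaries in
$M(\mathcal K(H)\otimes C^*(P))$ by $\Theta(a)=\pi(a)\otimes u_a$ for
$a\in A_v$ and
\[
\Theta(t_f)=\sum_{a\in A_f}\pi(t_f)e_{f,a}\otimes
u_{r_f(a)t_fs_f(a)^{-1}},
\]
where the sum converges strictly. For $b\in A_f$ we have
$\pi(r_f(b))\pi(t_f)=\pi(t_f)\pi(s_f(b))$, and hence
\begin{align*}
\Theta(r_f(b))\Theta(t_f)
&=\sum_a\pi(t_f)e_{f,ba}\pi(s_f(b))\otimes
u_{r_f(ba)t_fs_f(ba)^{-1}}\,u_{s_f(b)}\\
&=\Theta(t_f)\Theta(s_f(b)).
\end{align*}
Thus $\Theta$ respects \eqref{rel-eq}, and defines a unital homomorphism
on $C^*(\Pi)$. Let $\psi$ be its composition with the slice map of the
vector state of $\xi$.

Since $q(r_f(a)t_fs_f(a)^{-1})=t_f$, the identity
$(\id\otimes q)(\Theta(g))=\pi(g)\otimes u_g$ holds on generators, and
hence on $\Pi$. This gives the formula for $q\circ\psi$. For the last
assertion, replace each of the sums occurring in $\Theta(g)$ by a finite
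partial sum. The resulting products are contractions converging strictly
to $\Theta(g)$, so their slices converge in norm to $\psi(u_g)$. These
slices lie in the stated span.
\end{proof}

\begin{thm}\label{comb-thm}
Suppose that there are unitary representations $\pi_n$ of $\Pi$ and unit
vectors $\xi_n$ such that every $\pi_n\circ s_f$ is a multiple of the
regular representation of $A_f$, and
$\langle\pi_n(g)\xi_n,\xi_n\rangle\to1$ for all $g\in\Pi$.
\begin{enumerate}
\item If every $A_v$ has the LP, then so does $\Pi$.
\item If every $A_v$ is amenable, then $\Pi$ has the Haagerup property.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\psi_n$ be the maps given by \lemref{absorb-lem}, so that
$q\circ\psi_n\to\id$ in the point-norm topology. For (1), let
$\theta\colon C^*(\Pi)\to B/J$ be ucp. The free product $P$ has the LP,
so $\theta\circ q$ has a ucp lift $\theta'$. Then $\theta'\circ\psi_n$
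lifts $\theta\circ q\circ\psi_n$, and these maps converge to $\theta$.
Hence $\theta$ has a ucp lift.

For (2), note that each free factor of $P$ is amenable, and so carries
finitely supported normalized positive definite functions converging
pointwise to $1$. Multiplying their values over the syllables of a
reduced word gives positive definite functions $\phi_k$ on $P$
\cite{Boc91}, which we regard as states. They converge pointwise to $1$.
For each $k$ and $L$, there are only finitely many products $w$ of at most
$3L$ elements of $\Sigma$ with $\phi_k(w)\ne0$. By \lemref{absorb-lem},
there are then only finitely many products $g$ of at most $L$ elements of
$q(\Sigma)$ with $\phi_k(\psi_n(u_g))\ne0$.

Let $|g|$ be the distance by which $g$ moves the base vertex over $o$ in
the Bass--Serre tree of the enlarged graph of groups. Then $e^{-|g|/k}$
is positive definite \cite{CCJJV}, and $g$ is a product of at most
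$2|g|+1$ elements of $q(\Sigma)$. It follows that the normalized positive
definite function
\[
h_{n,k}(g)=e^{-|g|/k}\,\phi_k(\psi_n(u_g))
\]
vanishes at infinity. As $k\to\infty$ the states $\phi_k$ converge weak*
to the trivial character, which factors through $q$. So
$h_{n,k}(g)\to\langle\pi_n(g)\xi_n,\xi_n\rangle$, and a diagonal sequence
converges pointwise to $1$.
\end{proof}


\section{Matching measures}
\label{match-sec}

A \emph{system} $X$ over $E$ consists of finite-dimensional real vector
spaces $X_v$ and $X_f$, and \emph{surjective} linear maps
\[
\rho_f\colon X_{r(f)}\to X_f,\qquad \sigma_f\colon X_{s(f)}\to X_f.
\]
A \emph{subsystem} $U$ is given by subspaces $U_v\subset X_v$ such that
$\rho_f(U_{r(f)})=\sigma_f(U_{s(f)})$ for all $f$. We call this common
image $U_f$. The spaces $X_v/U_v$ and $X_f/U_f$ then form a quotient
system $X/U$. The \emph{coboundary map} of $X$ is
\[
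D\colon\bigoplus_vX_v\to\bigoplus_fX_f,\qquad
(Dx)_f=\rho_fx_{r(f)}-\sigma_fx_{s(f)}.
\]

A \emph{family} $\mu$ on $X$ consists of a Borel probability measure
$\mu_v$ on each $X_v$. Its \emph{defect} is
\[
\df\mu=\max_{f\in E^1}d(\rho_{f*}\mu_{r(f)},\sigma_{f*}\mu_{s(f)}).
\]
We say that $X$ is \emph{flexible} if there are families of arbitrarily
small defect in which each $\mu_v$ is absolutely continuous with respect
to Lebesgue measure on $X_v$. (On the zero space, Lebesgue measure is the
point mass.) We say that $X$ is \emph{rigid} if $\df\mu^n\to0$ implies
$\mu^n_v(\{0\})\to1$ for every $v$. The defect does not increase when a
family is pushed to a quotient system. In particular, quotients of
flexible systems are flexible.

\begin{lem}\label{sub-lem}
A system which is not rigid has a nonzero flexible subsystem.
\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of sequences of families whose defects tend
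to $0$. It is closed under passing to subsequences and under finite
averages. Write $I_k(m)$ for the probability that $k$ independent samples
from a measure $m$ are linearly independent. Let $d_v$ be the largest
$k\ge0$ such that $\liminf_nI_k(\mu^n_v)>0$ for some $(\mu^n)$ in
$\mathcal S$. Since the system is not rigid, some $d_v$ is positive. By
maximality,
\begin{equation}\label{max-eq}
I_{d_v+1}(\mu^n_v)\to0\qquad\text{for all }(\mu^n)\in\mathcal S.
\end{equation}

Averaging over the vertices gives one sequence $(\mu^n)\in\mathcal S$
with $\liminf_nI_{d_v}(\mu^n_v)>0$ for every $v$. Choose integers
$N_n\to\infty$ with $N_n\df\mu^n\to0$. Let $\nu^n_v$ be the law of
$\sum_{i=1}^{N_n}g_ix_i$, where the $x_i$ have law $\mu^n_v$, the $g_i$
are standard real Gaussians, and all are independent. Then
$\df\nu^n\le N_n\df\mu^n$, so $(\nu^n)\in\mathcal S$.

Let $S^n_v$ be the random subspace spanned by the $x_i$. Conditionally on
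the $x_i$, the sum has a density on $S^n_v$. So for every subspace
$L\subset X_v$,
\begin{equation}\label{span-eq}
\nu^n_v(L)=\Prob(S^n_v\subset L).
\end{equation}
Grouping the $x_i$ into blocks of size $d_v$ shows that
$\alpha_n=\max_v\Prob(\dim S^n_v<d_v)$ tends to $0$. By \eqref{span-eq},
\begin{equation}\label{small-eq}
\nu^n_v(L)\le\alpha_n\qquad\text{whenever }\dim L<d_v.
\end{equation}
Hence $I_{d_v}(\nu^n_v)\ge(1-\alpha_n)^{d_v}\to1$. Together with
\eqref{max-eq}, this shows that the span of $d_v$ samples contains a
further sample with probability tending to $1$. So there are subspaces
$U^n_v$ of dimension $d_v$ with $\nu^n_v(U^n_v)\to1$.

We claim that $U^n_v$ is independent of $n$ for large $n$. If not, choose
for each $n$ some $m(n)>n$ with $U^{m(n)}_v\ne U^n_v$. Applying
\eqref{small-eq} to the intersection of these two spaces gives
$\nu^{m(n)}_v(U^n_v)\to0$. Now take $d_v$ samples from $\nu^n_v$ and one
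from $\nu^{m(n)}_v$. They are linearly independent with probability
tending to $1$, so
\[
\liminf_nI_{d_v+1}\bigl(\tfrac12(\nu^n_v+\nu^{m(n)}_v)\bigr)
\ge2^{-d_v-1}.
\]
This contradicts \eqref{max-eq}, and proves the claim.

Call the eventual value $U_v$. By \eqref{span-eq}, and since
$\alpha_n\to0$, we have $\Prob(S^n_v=U_v)\to1$. Conditioning on this
event gives measures $\wt\nu^n_v$ which are absolutely continuous on
$U_v$ and satisfy $\df\wt\nu^n\to0$. Their two images on $X_f$ are
absolutely continuous on $\rho_f(U_{r(f)})$ and on $\sigma_f(U_{s(f)})$,
respectively. They would be at distance $1$ if these subspaces were
different. So $U$ is a nonzero subsystem, and it is flexible.
\end{proof}

\begin{lem}\label{ext-lem}
If $U$ is a subsystem of $W$, and $U$ and $W/U$ are flexible, then $W$ is
flexible.
\end{lem}

\begin{proof}
Take absolutely continuous families $\mu$ on $U$ and $\nu$ on $W/U$, and
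let $z_v$ and $y_v$ be independent with laws $\mu_v$ and $\nu_v$. Choose
linear sections $j_v\colon W_v/U_v\to W_v$ and
$j_f\colon W_f/U_f\to W_f$. For $R>0$ the law $\kappa^R_v$ of
$j_vy_v+Rz_v$ is absolutely continuous on $W_v$.

Let $v=r(f)$, and let $\bar\rho_f$ be the map induced by $\rho_f$ on the
quotients. Then $\beta=\rho_fj_v-j_f\bar\rho_f$ takes values in $U_f$,
and
\[
\rho_f(j_vy_v+Rz_v)=j_f\bar\rho_fy_v+R\,(\rho_fz_v+R^{-1}\beta y_v).
\]
The law of $\rho_fz_v$ has a density on $U_f$, and translation is
continuous in $L^1(U_f)$. By dominated convergence, the distance from
$\rho_{f*}\kappa^R_v$ to the law of $j_f\bar\rho_fy_v+R\rho_fz_v$ tends
to $0$ as $R\to\infty$. The same argument applies to $\sigma_f$, and
therefore $\limsup_R\df\kappa^R\le\df\nu+\df\mu$.
\end{proof}

\begin{prop}\label{split-prop}
Every system $X$ has a flexible subsystem $U$ such that $X/U$ is rigid.
In particular, $X$ is flexible if and only if it has no nonzero rigid
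quotient.
\end{prop}

\begin{proof}
Choose a flexible subsystem $U$ with $\sum_v\dim U_v$ as large as
possible. If $X/U$ were not rigid, \lemref{sub-lem} would give a nonzero
flexible subsystem of $X/U$. Its inverse image in $X$ would be flexible
by \lemref{ext-lem}, contrary to the choice of $U$. For the second
statement, note that a nonzero system cannot be both flexible and rigid.
\end{proof}

In a rigid system, most translations of the edge spaces cannot be matched
at all, however small they are.

\begin{lem}\label{shift-lem}
Let $X$ be rigid, and suppose that $\eta\in\bigoplus_fX_f$ is not in the
range of $D$. Then there is $\eps>0$ such that
\[
\max_fd\bigl(\rho_{f*}\mu_{r(f)},\,
\delta_{\theta\eta_f}*\sigma_{f*}\mu_{s(f)}\bigr)\ge\eps
\]
for every family $\mu$ and every real $\theta\ne0$.
\end{lem}

\begin{proof}
By rigidity there is $\eps\in(0,1/2)$ such that $\df\nu<2\eps$ implies
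$\nu_v(\{0\})>3/4$ for all $v$. Suppose that the inequality fails for some
$\mu$ and $\theta$. Let $\nu_v$ be the law of the difference of two
independent samples from $\mu_v$. The translations cancel in the
difference, so $\df\nu<2\eps$. Thus $\sum_x\mu_v(\{x\})^2>3/4$, and
$\mu_v$ has an atom $x_v$ of mass greater than $3/4$.

The two measures on $X_f$ now have atoms of mass greater than $3/4$ at
$\rho_fx_{r(f)}$ and at $\theta\eta_f+\sigma_fx_{s(f)}$, respectively.
Since the measures are at distance less than $1/2$, these points
coincide. Hence $Dx=\theta\eta$, which is a contradiction.
\end{proof}

To apply this lemma we need to know that such an $\eta$ exists. We shall
prove in \thmref{coker-thm}, using only the definitions above, that $D$
is never surjective for a nonzero rigid system.


\section{Graphs of abelian groups: the main theorem}
\label{main-sec}

From now on the groups $A_v$ and $A_f$ are finitely generated and
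abelian. The \emph{dual system} $X$ is defined by
\begin{gather*}
X_v=\Hom(A_v,\R),\qquad X_f=\Hom(A_f,\R),\\
\rho_fx=x\circ r_f,\qquad\sigma_fx=x\circ s_f.
\end{gather*}
The maps $\rho_f$ and $\sigma_f$ are surjective because $\R$ is
divisible. The map $\exp\colon x\mapsto e^{2\pi ix(\cdot)}$ is a covering
of $X_v$ onto the identity component of the dual group $\what A_v$, and
this component is open. The same holds for the edges, and $\exp$
commutes with restriction. We fix a finite symmetric generating set
$S\subset\Sigma$ of $P$ which contains the $t_f$ and generators of each
$A_v$.

\begin{prop}\label{pos-prop}
If $X$ is flexible, then $\Pi$ has the LP and the Haagerup property.
\end{prop}

\begin{proof}
We verify the hypothesis of \thmref{comb-thm}. Let $0<\eps<1$, and take
an absolutely continuous family $\mu$ with $\df\mu<\eps$. Dilating all
the $\mu_v$ by one scalar does not change the defect, so we may assume
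that $\re\int e^{2\pi ix(a)}\,d\mu_v(x)>1-\eps$ for $a\in S\cap A_v$.
With $\lambda_v$ denoting normalized Haar measure on $\what A_v$, put
\[
m_v=(1-\eps)\exp_*\mu_v+\eps\lambda_v.
\]
This measure has a strictly positive density $h_v$. Restriction of
characters carries Haar measure to Haar measure. So the images of
$m_{r(f)}$ and $m_{s(f)}$ on $\what A_f$ have strictly positive densities
$h^r_f$ and $h^s_f$ with $\|h^r_f-h^s_f\|_1<2\eps$.

Let $A_v$ act by multiplication on $H_v=L^2(\what A_v)\otimes\ell^2$,
and put $\xi_v=\sqrt{h_v}\otimes\delta_1$. Then
$\re\langle a\xi_v,\xi_v\rangle>1-3\eps$ for $a\in S\cap A_v$. Via $r_f$,
the group $A_f$ acts on $H_{r(f)}$ as a countably infinite multiple $K_f$
of its regular representation. Because $h^r_f>0$, the $A_f$-invariant
subspace generated by $\xi_{r(f)}$ can be identified with
$L^2(\what A_f)$ so that $\xi_{r(f)}$ becomes $(h^r_f)^{1/2}$. Its
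orthogonal complement is contained in $K_f$ and contains a copy of $K_f$,
so it is equivalent to $K_f$. The same statements hold for $s_f$. We
obtain a unitary $T_f\colon H_{s(f)}\to H_{r(f)}$ which intertwines the
two actions of $A_f$ and satisfies
\[
\|T_f\xi_{s(f)}-\xi_{r(f)}\|^2=\|(h^s_f)^{1/2}-(h^r_f)^{1/2}\|_2^2
\le\|h^s_f-h^r_f\|_1<2\eps.
\]

Identify all the $H_v$ with one space by unitaries which carry the
$\xi_v$ to one vector $\xi$. The actions of the $A_v$ and the operators
$\pi(t_f)=T_f$ then define a representation $\pi$ of $\Pi$. It is a
multiple of the regular representation on each edge group, and
$\|\pi(g)\xi-\xi\|^2<6\eps$ for $g\in S$. Now let $\eps\to0$.
\end{proof}

For the converse we recover families on $X$ from almost invariant
vectors. We allow the relations \eqref{rel-eq} to be twisted by small
characters.

\begin{lem}\label{spec-lem}
Let $\eta^n\to0$ in $\bigoplus_fX_f$, and let $\tau_n$ be unitary
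representations of $P$ such that
\begin{equation}\label{twist-eq}
\tau_n(t_f)\tau_n(s_f(a))\tau_n(t_f)^*
=e^{-2\pi i\eta^n_f(a)}\,\tau_n(r_f(a))
\end{equation}
for $f\in E^1$ and $a\in A_f$. Let $\zeta_n$ be unit vectors with
$\|\tau_n(g)\zeta_n-\zeta_n\|\to0$ for $g\in S$, and let $m^n_v$ be the
spectral measure of $\zeta_n$ for $\tau_n|_{A_v}$. Then there are families
$\mu^n$ on $X$ such that $\mu^n_v\to\delta_0$ weakly,
$d(\exp_*\mu^n_v,m^n_v)\to0$, and
\begin{equation}\label{match-eq}
d\bigl(\rho_{f*}\mu^n_{r(f)},\,
\delta_{\eta^n_f}*\sigma_{f*}\mu^n_{s(f)}\bigr)\to0
\qquad\text{for }f\in E^1.
\end{equation}
\end{lem}

\begin{proof}
The Fourier coefficients of $m^n_v$ tend to $1$, so $m^n_v$ converges
weakly to the point mass at the trivial character. Choose open balls
$O_v\subset X_v$ and $O_f\subset X_f$ about $0$ on which $\exp$ is
injective. For large $n$, let $\mu^n_v$ be the normalized restriction of
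$m^n_v$ to $\exp(O_v)$, transported to $O_v$. The first two assertions
are then clear.

By \eqref{twist-eq}, for $a\in A_f$ we have
\[
\langle\tau_n(r_f(a))\tau_n(t_f)\zeta_n,\tau_n(t_f)\zeta_n\rangle
=e^{2\pi i\eta^n_f(a)}\langle\tau_n(s_f(a))\zeta_n,\zeta_n\rangle.
\]
So the spectral measure of $\tau_n(t_f)\zeta_n$ for $\tau_n\circ r_f$ is
the image of $m^n_{s(f)}$ on $\what A_f$, translated by $\exp\eta^n_f$.
It lies within $2\|\tau_n(t_f)\zeta_n-\zeta_n\|$ of the spectral measure
of $\zeta_n$ for $\tau_n\circ r_f$, which is the image of $m^n_{r(f)}$.
Hence \eqref{match-eq} holds after applying $\exp_*$ to both measures.
Both measures give $O_f$ a mass tending to $1$, and $\exp$ is injective
there, so \eqref{match-eq} itself follows.
\end{proof}

\begin{prop}\label{haag-prop}
If $X$ is not flexible, then $\Pi$ does not have the Haagerup property.
\end{prop}

\begin{proof}
Take $U$ as in \propref{split-prop}, and a vertex $v$ with
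$U_v\ne X_v$. Fix a norm on $X_v$, and put
\[
B=\{a\in A_v\mid |x(a)|\le1/6\text{ for all }x\in U_v
\text{ with }\|x\|\le1\}.
\]
The rank of $A_v$ exceeds $\dim U_v$, so the evaluation homomorphism
$A_v\to U_v^*$ has infinite kernel or non-discrete image. In either case
$B$ is infinite.

Suppose that normalized positive definite functions $\phi_n$ on $\Pi$
converge pointwise to $1$. Apply \lemref{spec-lem} to their GNS
representations, with $\eta^n=0$. Then $\df\mu^n\to0$, and rigidity of
$X/U$ gives $\mu^n_v(U_v)\to1$. The mass of the unit ball also tends to
$1$. Therefore $\liminf_n\inf_{a\in B}\re\phi_n(a)\ge\cos(\pi/3)$. Since
$A_v$ embeds in $\Pi$, the function $\phi_n$ does not vanish at infinity
when $n$ is large.
\end{proof}

\begin{prop}\label{llp-prop}
If $X$ is not flexible, then $\Pi$ does not have the LLP.
\end{prop}

\begin{proof}
By \propref{split-prop}, $X$ has a nonzero rigid quotient $Q$, and by
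\thmref{coker-thm} the coboundary map of $Q$ is not surjective. Since
$\Hom(A_f,\Z)$ spans $X_f$, we can choose
$\eta\in\bigoplus_f\Hom(A_f,\Z)$ whose image in $\bigoplus_fQ_f$ lies
outside the range of that map.

We first construct finite-dimensional projective representations. Let $p$
run through the primes for which none of the cokernels of the $r_f$ and
$s_f$ has $p$-torsion. Let $N_v$ and $N_f$ be the finite $p$-groups of
characters $\chi$ of $A_v$ and $A_f$ with $\chi^p=1$. Since
$\Ext(\,\cdot\,,\Z/p)$ vanishes on these cokernels, the restriction maps
$N_{r(f)}\to N_f$ and $N_{s(f)}\to N_f$ are surjective. Choose $k_p$
divisible by every $|N_v|$. Let $A_v$ act on $\C^{k_p}$ as the direct sum
of the characters in $N_v$, each with multiplicity $k_p/|N_v|$, and call
all these representations $\kappa_p$.

Both $\kappa_p\circ r_f$ and $\kappa_p\circ s_f$ are sums of the
characters in $N_f$, each with multiplicity $k_p/|N_f|$. Multiplication
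by $\exp(\eta_f/p)\in N_f$ permutes these characters. So there are
unitaries $\kappa_p(t_f)$ such that
\begin{equation}\label{kappa-eq}
\kappa_p(t_f)\kappa_p(s_f(a))\kappa_p(t_f)^*
=e^{2\pi i\eta_f(a)/p}\,\kappa_p(r_f(a))\qquad\text{for }a\in A_f.
\end{equation}
This makes $\kappa_p$ a representation of $P$. The scalars in
\eqref{kappa-eq} tend to $1$ as $p\to\infty$, so the $\kappa_p$ induce a
unital homomorphism
$C^*(\Pi)\to\prod_pM_{k_p}/\bigoplus_pM_{k_p}$.

Now suppose that $\Pi$ has the LLP. Lift this homomorphism to a ucp map
on the span of $1$ and the $u_{q(g)}$, $g\in S$, and extend each
coordinate by Arveson's extension theorem. This gives ucp maps
$\phi_p\colon C^*(\Pi)\to M_{k_p}$ with
$\|\phi_p(u_{q(g)})-\kappa_p(g)\|\to0$ for $g\in S$. By Stinespring's
theorem, $\phi_p=V_p^*\pi_p(\cdot)V_p$ for a representation $\pi_p$ of
$\Pi$ on a space $H_p$ and an isometry $V_p\colon\C^{k_p}\to H_p$. For
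$g\in S$,
\[
\|\pi_p(q(g))V_p-V_p\kappa_p(g)\|^2
\le2\,\|\phi_p(u_{q(g)})-\kappa_p(g)\|\to0.
\]

Let $P$ act on the Hilbert--Schmidt operators from $\C^{k_p}$ to $H_p$ by
$\tau_p(g)T=\pi_p(q(g))T\kappa_p(g)^*$. The unit vectors
$\zeta_p=k_p^{-1/2}V_p$ satisfy $\|\tau_p(g)\zeta_p-\zeta_p\|\to0$ for
$g\in S$. By \eqref{kappa-eq}, the $\tau_p$ satisfy \eqref{twist-eq} with
$\eta^p=\eta/p$. So \lemref{spec-lem} gives families on $X$ which satisfy
\eqref{match-eq}. Their images on $Q$ contradict \lemref{shift-lem}, with
$\theta=1/p$.
\end{proof}

\begin{thm}\label{main-thm}
Let $G$ be the fundamental group of a finite graph of finitely generated
abelian groups, and let $X$ be the dual system. The following are
equivalent:
\begin{enumerate}
\item $C^*(G)$ has the lifting property;
\item $C^*(G)$ has the local lifting property;
\item $G$ has the Haagerup property;
\item $X$ is flexible;
\item $X$ has no nonzero rigid quotient.
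\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{free-eq} we may replace $G$ by $\Pi$. \propref{pos-prop} shows
that (4) implies (1) and (3), and (1) trivially implies (2). By
Propositions~\ref{llp-prop} and~\ref{haag-prop}, each of (2) and (3)
implies (4). Finally, (4) and (5) are equivalent by \propref{split-prop}.
\end{proof}

\begin{cor}\label{tree-cor}
Suppose that a countable group $G$ acts without inversions on a tree,
with finitely generated abelian vertex stabilizers. Then the LP, the LLP
and the Haagerup property are equivalent for $G$.
\end{cor}

\begin{proof}
A finitely generated subgroup of $G$ acts cocompactly on some subtree, so
\thmref{main-thm} applies to it. All three properties pass to subgroups,
so it is enough to see that the LP and the Haagerup property pass to an
increasing union $G=\bigcup_nG_n$. For the Haagerup property, extend
positive definite functions by zero. For the LP, note that the
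conditional expectations $E_n\colon C^*(G)\to C^*(G_n)$ converge to the
identity in the point-norm topology. So a ucp map $\theta$ on $C^*(G)$ is
the limit of the liftable maps $\theta\circ E_n$.
\end{proof}


\section{Graphs of abelian groups: applications}
\label{ex-sec}

We keep the notation of \thmref{main-thm}.

\begin{cor}\label{cat-cor}
The group $G$ has the LP and the Haagerup property in each of the
following cases:
\begin{enumerate}
\item $G$ acts properly by semisimple isometries on a complete
\textup{CAT(0)} space, for example if $G$ is a \textup{CAT(0)} group;
\item every edge group has rank at most $1$.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1), the flat torus theorem \cite[Theorem~II.7.1]{BH} shows that
the translation length $\ell$ on $A_v$ is induced by a Euclidean norm on
$A_v\otimes\R$. Let $\mu_v$ be the centred Gaussian measure on $X_v$ for
which $x(a)$ has variance $\ell(a)^2$. It is absolutely continuous. Since
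$r_f(a)$ and $s_f(a)$ are conjugate in $G$, they have the same
translation length, and so $\df\mu=0$.

In case (2), let $z_v$ be a nondegenerate centred Gaussian vector in
$X_v$, and let $T$ be independent of it and uniform on $[0,L]$. Let
$\mu_v$ be the law of $e^Tz_v$. If $\dim X_f=1$, the two images on $X_f$
are the laws of $e^Tcz$ and $e^Tc'z$, where $z$ is a standard Gaussian
and the constants $c,c'>0$ do not depend on $L$. Their distance is at
most $|\log(c/c')|/L$. Hence $\df\mu\to0$ as $L\to\infty$.
\end{proof}

For infinite cyclic edge groups, the Haagerup property in (2) is already
contained in \cite[Theorem~1.2]{CWW}.

If all vertex and edge groups are isomorphic to $\Z^n$, then $G$
commensurates a vertex group, and conjugation defines the \emph{holonomy}
$G\to GL_n(\mathbb Q)$. Cornulier and Valette proved that $G$ has the
Haagerup property if and only if the image of the holonomy has amenable
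closure in $GL_n(\R)$ \cite[Theorem~1.6]{CV}. So \thmref{main-thm} gives:

\begin{cor}\label{hol-cor}
For a finite graph of $\Z^n$'s, the group $G$ has the LP if and only if
it has the LLP, if and only if the image of the holonomy has amenable
closure in $GL_n(\R)$.
\end{cor}

Such a group is free-by-amenable only when its holonomy is virtually
solvable \cite[Section~4]{CV}. \corref{hol-cor} therefore gives groups
with the LP which are not free-by-amenable, for example those whose
holonomy is a nonabelian free subgroup of $SO_3(\mathbb Q)$.

\begin{cor}\label{qi-cor}
There are quasi-isometric finitely presented groups of which one has the
LP and the other fails the LLP.
\end{cor}

\begin{proof}
Carette constructed two finite graphs of $\Z^2$'s whose fundamental
groups are quasi-isometric, and exactly one of which has the Haagerup
property \cite[Theorem~1 and its proof]{Car}. Apply \thmref{main-thm}.
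\end{proof}

\begin{rem}
One of Carette's groups is free-by-solvable and the other contains
$\Z^2\rtimes\F_2$, so this particular pair is also within reach of the
results of \cite{FW} and \cite{ISW}.
\end{rem}

The lifting properties can also fail when every edge group has infinite
index and no two of the edge subgroups are commensurable. Choose
$a_1,\dots,a_6\in\Z^3$, any three of which are linearly independent.
Choose $b_1,\dots,b_6\in\Z^3$ so that the pairs $a_i,b_i$ span six
different planes. We write $\Z^3$ additively.

\begin{prop}\label{ex-prop}
For all large $N$, the group generated by $\Z^3$ and $t_1,t_2,t_3$
subject to the relations
\[
t_j\,b_{j+3}\,t_j^{-1}=Na_j,\qquad t_j\,(Na_{j+3})\,t_j^{-1}=b_j
\qquad(j=1,2,3)
\]
has neither the LLP nor the Haagerup property.
\end{prop}

\begin{proof}
There is one vertex $v$, and there are three loops. The $j$th edge group
is free abelian on $\alpha$ and $\beta$, with
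\[
r_j(\alpha)=Na_j,\quad r_j(\beta)=b_j,\quad
s_j(\alpha)=b_{j+3},\quad s_j(\beta)=Na_{j+3}.
\]
We show that $X$ is rigid. Put
$C_i=\{x\in X_v\setminus\{0\}\mid N|x(a_i)|\le|x(b_i)|\}$. By compactness
of the unit sphere, when $N$ is large no point lies in three of these six
sets. In the $j$th edge space, let $Y$ be the set of those $y$ with
$|y(\alpha)|\le|y(\beta)|$. Then $\rho_j^{-1}(Y)=C_j\cup\{0\}$, and the
inverse image under $\sigma_j$ of the complement of $Y$ lies in
$C_{j+3}$. So a family $\mu$ with $m=\mu_v(\{0\})$ satisfies
\[
1-\df\mu\le m+\mu_v(C_j)+\mu_v(C_{j+3}).
\]
Summing over $j$ gives $3-3\df\mu\le3m+2(1-m)$, that is,
$1-m\le3\df\mu$. Thus $X$ is rigid, and \thmref{main-thm} applies.
\end{proof}


\section{The cokernel of a rigid system}
\label{coker-sec}

It remains to prove the fact on which \propref{llp-prop} depends. We do
this by lifting the system to finite covers of $E$. Given a finite group
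$K$ and a function $c\colon E^1\to K$, the \emph{skew-product graph}
$\wt E=E\times_cK$ (see \cite{GT}) has vertices $E^0\times K$ and edges
$E^1\times K$, with
\[
r(f,g)=(r(f),g),\qquad s(f,g)=(s(f),c(f)g).
\]
Given a system $X$ over $E$, we place $X_v$ at each vertex $(v,g)$ and
$X_f$ at each edge $(f,g)$. The coboundary map is then
\[
(\wt Dx)(f,g)=\rho_f\,x(r(f),g)-\sigma_f\,x(s(f),c(f)g).
\]
Distances and cycles in $\wt E$ are taken without regard to orientation.

\begin{lem}\label{expand-lem}
If $X$ is rigid, there is a positive integer $C$, independent of $K$ and
$c$, such that
\[
|\supp x|\le C\,|\supp\wt Dx|\qquad\text{for all }x.
\]
In particular, $\wt D$ is injective.
\end{lem}

\begin{proof}
By rigidity there is $\eps>0$ such that $\df\mu<\eps$ implies
$\mu_v(\{0\})>0$ for all $v$. Let $x\ne0$. Put
$K_v=\{g\in K\mid x(v,g)\ne0\}$, $m=\max_v|K_v|$ and
$k=|\supp\wt Dx|$, and define a family on $X$ by
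\[
\mu_v=\frac1m\sum_{g\in K_v}\delta_{x(v,g)}
+\Bigl(1-\frac{|K_v|}m\Bigr)\delta_0.
\]
If $B\subset X_f$ is a Borel set not containing $0$, then
\begin{align*}
m\,\rho_{f*}\mu_{r(f)}(B)&=|\{g\mid\rho_f\,x(r(f),g)\in B\}|,\\
m\,\sigma_{f*}\mu_{s(f)}(B)&=|\{g\mid\sigma_f\,x(s(f),c(f)g)\in B\}|.
\end{align*}
These two numbers differ by at most $k$. Taking complements deals with
the sets which contain $0$, so $\df\mu\le k/m$. At a vertex with
$|K_v|=m$ we have $\mu_v(\{0\})=0$, and hence $k/m\ge\eps$. Thus
$|\supp x|\le|E^0|\,m\le|E^0|\,k/\eps$.
\end{proof}

\begin{thm}\label{coker-thm}
The coboundary map of a nonzero rigid system is not surjective.
\end{thm}

\begin{proof}
Suppose that $D$ is surjective. It is injective by \lemref{expand-lem}
applied to the trivial group, so $\sum_v\dim X_v=\sum_f\dim X_f$.
Therefore, for every $K$ and $c$, the injective map $\wt D$ acts between
spaces of the same dimension, and is bijective.

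We claim that the inverse of $\wt D$ is local. Let $\eta$ be supported on
a single edge $e$ of $\wt E$, and put $x=\wt D^{-1}\eta$. Let $Z$ be the
vertex set of a connected component of the subgraph induced on $\supp x$,
and let $x_Z$ be equal to $x$ on $Z$ and to $0$ elsewhere. Then
$\wt Dx_Z$ agrees with $\eta$ on the edges which have an endpoint in $Z$,
and vanishes on all other edges. Since $x_Z\ne0$ and $\wt D$ is
injective, $Z$ contains an endpoint of $e$. Also $|Z|\le C$ by
\lemref{expand-lem}. So every vertex of $\supp x$ is within distance $C$
of an endpoint of $e$.

For a vertex $w$ of $\wt E$, let $B_w$ be the subgraph formed by $w$ and
the edges which have an endpoint within distance $C$ of $w$. By linearity,
what we have just proved shows that, for every $x$,
\begin{equation}\label{local-eq}
\wt Dx=0\text{ on the edges of }B_w\quad\Longrightarrow\quad x(w)=0.
\end{equation}

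Free groups are residually finite. So we can choose $K$ and $c$ such that
no nonempty reduced word of length at most $2C+2$ in the letters
$f\in E^1$ is mapped to the identity by $c$. Then $\wt E$ has no cycle of
length at most $2C+2$, and each $B_w$ is a tree. Take $w=(v,1)$ with
$X_v\ne0$, and choose $x(w)\ne0$. Since all the maps $\rho_f$ and
$\sigma_f$ are surjective, we can extend $x$ outwards along $B_w$, one
edge at a time, so that $\wt Dx$ vanishes on every edge of $B_w$. Put
$x=0$ at the remaining vertices. This contradicts \eqref{local-eq}.
\end{proof}


\end{document}
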